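# Quantum fluctuations select the coplanar states of the kagome antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the coplanar selection conjecture for the kagome Heisenberg antiferromagnet on all sufficiently large tori. Among all classical ground states, the spin-wave zero-point energy is minimal exactly at the coplanar ones. Its excess is comparable, uniformly in the volume, to the sum of $|\sin\theta|$ over the angles between neighbouring spin planes. We deduce the quantum ground-state energy to order $S$ and the local coplanarity of quantum ground states at large spin $S$, both uniformly in the volume. We also prove the conjecture for every finite Husimi tree.

## 1. Introduction

Let $\mathbb H$ be the honeycomb lattice, with black and white sublattices. Let $\mathbb H_L=(V,E)$ be the torus with $L\times L$ unit cells. The $N=3L^2$ edges are the sites of the kagome lattice, and the vertices are its triangles. The spin-$S$ antiferromagnet is
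$$H=\sum_{e\sim f}\mathbf S_e\cdot\mathbf S_f=\frac12\sum_{v}|\mathbf L_v|^2-NS(S+1),\qquad \mathbf L_v=\sum_{e\ni v}\mathbf S_e .$$
Its classical ground states form the singular variety
$$\mathcal Z_L=\Big\{s\in(\mathbb S^2)^E:\ \sum_{e\ni v}s_e=0\ \text{ for all }v\Big\},$$
whose dimension is of order $N$. The three spins at $v$ span a plane, with unit normal $n_v$. We call $s$ *coplanar* if all these planes coincide.

For $s\in\mathcal Z_L$ define an antisymmetric operator on $(\mathbb R^3)^V$ by
$$(A(s)\psi)_v=\sum_{e=vw}s_e\times\psi_w .$$
As in [15], this is the linearised dynamics of the $\mathbf L_v$. The spin-wave Hamiltonian at $s$ is $\frac S2\sum_a\xi_a^2$, where the $\xi_a$ are linear in positions and momenta and $[\xi_a,\xi_b]=-iA_{ab}$. Putting $A$ in orthogonal normal form shows that the bottom of its spectrum is $S\,\mathcal E(s)$, where
$$\mathcal E(s)=\tfrac14\|A(s)\|_1\tag{1}$$
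and $\|\cdot\|_1$ is the trace norm. This is the *zero-point energy*.

### Previous work

All coplanar states have the same spin-wave spectrum [10]. Their zero-point energy is $N\kappa_L$, where
$$\kappa_L=\frac1{\sqrt2\,L^2}\sum_{k\in(2\pi\mathbb Z_L/L)^2}\Big(1-\tfrac19\,|1+\mathrm e^{ik_1}+\mathrm e^{ik_2}|^2\Big)^{1/2}.$$
As $L\to\infty$, $\kappa_L$ tends to a limit close to $0.559$.

The large-spin theory of this model rests on the belief that the coplanar states minimise $\mathcal E$ [4, 16, 17]. The evidence is local or numerical. Rotations away from a coplanar state cost energy of order $|\sin\theta|$ [12, 16, 17], and the barriers along such rotations have been computed, recently in [13]. Douçot and Simon [8] found the same selection on the Husimi tree.

Deleporte [7, Theorem A] proved that on a fixed graph the quantum ground states concentrate, as $S\to\infty$, where the *Melin value* $\mu$ is minimal. Here $\mu$ is an increasing affine function of $\mathcal E$, because the Hessian of the classical energy has constant trace on its minimal set. He states the conjecture that $\mu$ is minimal only at coplanar configurations, up to rotations of leaves, and notes that it is supported only by local minimality and numerics [7, §§1.2, 8.1]. I know of no earlier proof of global minimality for the kagome lattice. Volume-uniform results at large spin exist for the ferromagnet [6] and for reflection-positive models at positive temperature [1], but they do not apply here.

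### Results

**Theorem 1.** There are constants $L_0$ and $c,C>0$ such that, for all $L\ge L_0$ and all $s\in\mathcal Z_L$,
$$c\sum_{vw\in E}|n_v\times n_w|\ \le\ \mathcal E(s)-N\kappa_L\ \le\ C\sum_{vw\in E}|n_v\times n_w| .$$
In particular, the minimisers of $\mathcal E$ are exactly the coplanar states.

**Theorem 2.** The following hold as $S\to\infty$.

(a) Uniformly in $L\ge L_0$,
$$N^{-1}\min\operatorname{spec}H=-S(S+1)+\kappa_LS+o(S).$$

(b) Fix three distinct sites $e,f,g$, at any distance, and put $\hat\chi=S^{-3}\,\mathbf S_e\cdot(\mathbf S_f\times\mathbf S_g)$. The ground-state expectation of $\hat\chi^2$, averaged over translations, tends to $0$. The convergence is uniform over all ground states and all $L\ge L_0$ for which the sites remain distinct.

(c) For fixed $L\ge L_0$, the coherent-state density of any ground state has mass $O(S^{-\infty})$ outside any fixed neighbourhood of the coplanar states.

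A finite *Husimi tree* is obtained by replacing $\mathbb H_L$ with a finite tree of maximal degree at most $3$, each triangle being completed by unshared spins. Formula (1) still applies.

**Theorem 3.** On a finite Husimi tree, a classical ground state minimises $\mathcal E$ if and only if $n_v=\pm n_w$ for every edge $vw$ neither end of which is a leaf.

I do not compute $L_0$. Long-range order and the higher-order selection among coplanar states are not addressed.

### Method

The trace norm is an integral of log-determinants over a frequency variable. At each frequency, a change of variables adapted to the configuration makes the determinant reflection positive. A chessboard estimate then reduces it to a one-vertex problem, and yields a gain at low frequencies (§§3–4). Convexity bounds the possible loss at high frequencies by a smaller constant (§5). The only numerical inputs are a few values of elementary functions.

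## 2. Angle fields

Assume $L\ge3$. An *angle field* is a family $\theta_{vw}=-\theta_{wv}$ indexed by oriented edges. It is *admissible* if there are unit vectors $n_v$ with $\cos\theta_{vw}=n_v\cdot n_w$. Write
$$\sigma_e=\sin^2\theta_e,\qquad \Theta=\sum_e\sigma_e,\qquad \Theta_1=\sum_e|\sin\theta_e| .$$

Attach a vector $z_{ve}=(q_{ve},p_{ve})\in\mathbb R^2$ to each half-edge. Let $U_v\subset\mathbb R^6$ be the three-dimensional subspace on which $\sum_{e\ni v}q_{ve}=0$ and the three $p_{ve}$ are equal. Define an antisymmetric operator $M(\theta)$ on $\bigoplus_vU_v$ by
$$\langle z,M(\theta)z'\rangle=\sum_{v}\sum_{e=vw}z_{ve}^T\,g(\theta_{vw})\,z'_{we},\qquad 
g(\theta)=\begin{pmatrix}\frac1{\sqrt2}\sin\theta&\cos\theta\\-\cos\theta&\sqrt2\sin\theta\end{pmatrix}.$$
The matrix $\Gamma=gg^T$ satisfies
$$\det\Gamma=1,\qquad \operatorname{tr}\Gamma=2+\sigma/2,\qquad \Gamma_{qq}=1-\sigma/2 .\tag{2}$$
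Hence $\Gamma\le2$ and $\|M\|\le\sqrt2$.

Given $s\in\mathcal Z_L$, put $u_{ve}=n_v\times s_e$ and define $\theta$ by $n_w=\cos\theta_{vw}\,n_v-\sin\theta_{vw}\,u_{ve}$. This field is admissible. The map
$$q_{ve}=\sqrt{2/3}\;\psi_v\cdot u_{ve},\qquad p_{ve}=\sqrt{1/3}\;\psi_v\cdot n_v$$
is an isometry. Expanding $\psi_v\cdot(s_e\times\psi'_w)$ shows that it carries $A(s)$ to $-\frac3{\sqrt2}M(\theta)$. Therefore
$$\mathcal E(s)=\tfrac{3}{4\sqrt2}\,\|M(\theta)\|_1 .\tag{3}$$

For an even function $f$, set
$$\Delta[f]=\operatorname{tr}f(iM(\theta))-\operatorname{tr}f(iM(0)).$$

**Lemma 4.** $\Delta[\omega^2]=\Delta[\omega^4]=0$.

*Proof.* The coordinate map $\pi:U_v\to\mathbb R^2$ at a half-edge has $\pi\pi^T=\operatorname{diag}(\frac23,\frac13)$. Also $g\operatorname{diag}(\frac23,\frac13)g^T=\operatorname{diag}(\frac13,\frac23)$. So the products of blocks $M_{vw}M_{vw}^T$ do not depend on $\theta$. There are no $4$-cycles, so these products determine $\operatorname{tr}M^2$ and $\operatorname{tr}M^4$. ∎

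Split the coordinates into $q$'s and $p$'s. The off-diagonal blocks of $M(\theta)$ are $D_c$ and $-D_c^T$, where $D_c$ is linear in $c=(\cos\theta_e)_e$. If $\beta_c$ is one third of the adjacency matrix with weights $c$, then
$$D_c^TD_{c'}=\tfrac13\operatorname{diag}\Big(\sum_{e\ni v}c_ec'_e\Big)_v-\beta_c\beta_{c'} .\tag{4}$$

For signs $\epsilon\in\{\pm1\}^E$, write $M_\epsilon$ for the operator with $\cos\theta=\epsilon$. Its diagonal blocks vanish, and $D_\epsilon^TD_\epsilon=1-\beta_\epsilon^2$. Thus, for even $f$ with $f(0)=0$,
$$\operatorname{tr}f(iM_\epsilon)=2\operatorname{tr}f\big(\sqrt{1-\beta_\epsilon^2}\,\big).\tag{5}$$
Write $\beta=\beta_1$. For $\epsilon\equiv1$, formulas (3) and (5) give the value $N\kappa_L$. Counting closed walks gives
$$d_n:=\operatorname{tr}\beta^{2n}-\operatorname{tr}\beta_\epsilon^{2n}\ge0 .\tag{6}$$

Let $\langle f(\beta)\rangle$ denote the diagonal entry of $f(\beta)$ on the infinite lattice. This is an average over a symmetric probability measure on $[-1,1]$. Its moments $m_n=\langle\beta^{2n}\rangle$ satisfy
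$$m_n\le\frac1{2n+1}.\tag{7}$$
Indeed, $9^nm_n$ is the $2n$-th moment of the three-step planar random walk. The known recurrence for these moments [3] reads
$$9(n+1)^2m_{n+1}=(10n^2+10n+3)m_n-n^2m_{n-1},\qquad m_0=1,\quad m_1=\tfrac13 .$$
If $m_n\le\frac{2n-1}{2n+1}m_{n-1}$, the right side is at most $(9n^2+9n+3)m_n$. This gives $m_{n+1}\le\frac{2n+1}{2n+3}m_n$, and (7) follows by induction.

## 3. A chessboard estimate for determinants

The lattice $\mathbb H$ is dual to the tiling of the plane by equilateral triangles. The reflections in the lines of this tiling, called *walls*, generate a group that acts simply transitively on the vertices. Colour the edges $1,2,3$ invariantly under this group, with all three colours at each vertex.

Let $\tau_i$ exchange the two ends of every edge of colour $i$. On the half-edge space $(\mathbb R^2)^3\otimes\ell^2(\mathbb H)$, the operator $\Pi=\bigoplus_i(I_2\otimes\tau_i)$ exchanges the two halves of each edge.

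For an invertible matrix polynomial $X$ in the $\tau_i$, let $\operatorname{ld}X$ be the limit of $|V|^{-1}\log|\det X|$ on the tori $\mathbb H_{3m}$. The limit exists by Fourier transform. For a real symmetric $6\times6$ matrix $T$ with $\|T\|<1$, put
$$\Lambda(T)=\operatorname{ld}(1-T\Pi).$$
Since $\mathbb H$ is bipartite, $\Lambda(-T)=\Lambda(T)$.

**Proposition 5.** Let $\mathbf T=\bigoplus_{v\in\mathbb H}T_v$, where the $T_v$ are real symmetric, have norm less than $1$, and vanish for all but finitely many $v$. Then
$$\mathcal D(\mathbf T):=\log\det(1-\mathbf T\Pi)\ \ge\ \sum_v\Lambda(T_v).$$

The method is that of [9]. See [5] for related inequalities on finite reflection groups.

*Proof.* Expanding the logarithm gives
$$\mathcal D=\sum_v\mathcal D_v,\qquad \mathcal D_v=-\sum_{k\ge1}\frac1k\operatorname{tr}\big[(\mathbf T\Pi)^k\big]_{vv}.$$
The terms $\mathcal D_v$ are bounded, and vanish when $T_v=0$. Up to an error exponentially small in $R$, they are determined by the labels within distance $R$ of $v$. We call these properties *locality*.

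*Step 1: one reflection.* Suppose a reflection splits the graph into two halves $\pm$. Let $\Pi_\pm$ be the part of $\Pi$ belonging to edges inside a half. Let $R_\pm$ be the compression of $(1-\mathbf T_\pm\Pi_\pm)^{-1}\mathbf T_\pm$ to the cut half-edges.

The matrices $R_\pm$ are symmetric. They also have norm less than $1$. Indeed, if $y=\mathbf T_\pm(\Pi_\pm y+u)$ with $u\ne0$ supported on the cut, then $|y|^2<|\Pi_\pm y|^2+|u|^2$.

By a Schur complement,
$$\det(1-\mathbf T\Pi)=\det(1-\mathbf T_+\Pi_+)\,\det(1-\mathbf T_-\Pi_-)\,\det(1-R_+R_-).$$
Hua's inequality [11] states that $\det(1-R_+R_-)^2\ge\det(1-R_+^2)\det(1-R_-^2)$. So $\mathcal D(\mathbf T)$ is at least the mean of its values on the two labellings obtained by reflecting one half onto the other.

*Step 2: parallel walls.* A family of parallel walls cuts the plane into strips, which we identify by reflections. A *row* is a finitely supported labelling of a strip. Reflect a row $w$ into every strip, and let $P(w)$ be the sum of $\mathcal D_v$ over one strip of the resulting labelling. We claim that
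$$\mathcal D(\mathbf T)\ge\sum_{\text{rows }w\text{ of }\mathbf T}P(w).\tag{8}$$

Work on a cylinder of $2n$ strips. Over all sequences of rows taken from $\mathbf T$, including the empty row, minimise
$$\mathcal D(w_1,\dots,w_{2n})-\frac1{2n}\sum_j\mathcal D(w_j,\dots,w_j).$$
By Step 1, both reflections of a minimiser are minimisers. A reflection at the end of a constant run doubles that run or makes the sequence constant. So some constant sequence is a minimiser, and the minimum is $0$. Letting $n\to\infty$ gives (8).

*Step 3: turning by $60^\circ$.* Read a horizontal row $w$ as a word, from left to right. In its reflected extension, the label of a triangle depends only on the abscissa of its centre. Along a slanted strip each abscissa occurs twice in succession. So a slanted row reads as $w$ with every letter doubled.

Truncate the extension to $n$ horizontal strips. By locality, $\mathcal D=nP(w)+o(n)$. There are $n/2+O(1)$ complete slanted rows, and $O(1)$ other nonempty ones, of bounded length. Apply (8) to the slanted strips and let $n\to\infty$. This gives $P(w)\ge\frac12P(w')$ for one of the finitely many slanted rows $w'$, up to symmetry.

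Iterating, $P(w)\ge2^{-k}P(w^{(k)})$, where $w^{(k)}$ repeats each letter of $w$ exactly $2^k$ times. By locality the right side tends to $\sum_{T\in w}\Lambda(T)$. Together with (8), this proves the proposition. ∎

## 4. The gain at low frequencies

For $x>0$ let $\ell_x(\omega)=\frac12\log(1+\omega^2/x^2)$. Then
$$\operatorname{tr}\ell_x(iM)=\log\det(1+M/x),\qquad \int_0^\infty\ell_x(\omega)\,dx=\frac\pi2|\omega| .$$

Lift $\theta$ to $\mathbb H_{mL}$, and let $\Delta_\infty(x)$ be the limit of $m^{-2}\Delta[\ell_x]$ as $m\to\infty$. The limit exists, and on $\mathbb H_L$
$$|\Delta[\ell_x]-\Delta_\infty(x)|\le CL^2x^{-1}\mathrm e^{-cLx}\qquad(0<x\le1).\tag{9}$$
To see this, put $\omega=2\cos\phi$ and $x=2\sinh\zeta$. Then
$$\ell_x=\text{const}-\sum_{k\ge1}\frac{(-1)^k}{k}\,\mathrm e^{-2k\zeta}\cos2k\phi .$$
The terms with $k<L$ are polynomials in $\omega$ of degree less than $2L$. Their traces per period are the same on all the covers.

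We use the notation
$$x=\frac{2r}{1-r^2}\quad(0<r<1),\qquad \gamma=\sqrt{1+x^2}=\frac{1+r^2}{1-r^2},\qquad \eta=\frac{1+\gamma}{2\gamma^2}<1,$$
$$y=\frac{1+\beta}2,\qquad X=\frac{r^2y}{r^2y+1-y}\in[0,1],\qquad I(x)=-\langle\log(1-\eta X)\rangle .$$

**Proposition 6.** For every angle field and every $x>0$,
$$\Delta_\infty(x)\ge\varphi(x)\,\Theta,\qquad \varphi(x)=\frac13\log\Big(1+\frac1{2\gamma}\Big)-\frac{x^2}{8\gamma^2}-\frac23I(x).$$

*Proof.* Work on $\mathbb H_{mL}$ with $3\mid m$, and number the edges at each vertex by their colours.

*Step 1: change of variables.* For $e=vw$ with $v$ black, take a singular value decomposition $g(\theta_{vw})=O_{ve}K_eO_{we}^T$. At every vertex define $Y_v:U_v\to\mathbb R^6$ and two $6\times 6$ matrices by
$$(Y_vz)_e=K_e^{1/2}O_{ve}^Tz_{ve},\qquad G_v=x^{-1}Y_vY_v^T,\qquad \rho=\bigoplus_{e\ni v}rK_e .$$
Regard the direct sums $G_\bullet$ and $G_\circ$, over black and white vertices, as operators on $(\mathbb R^2)^E$. Then
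$$\det(1+M/x)=\det(1+G_\bullet G_\circ).$$

Put $\Gamma_{ve}=g(\theta_{vw})g(\theta_{vw})^T$. The quadratic forms of $Y_v^T\rho Y_v$ and $Y_v^T\rho^{-1}Y_v$ are
$$r\sum_{e\ni v}z_{ve}^T\Gamma_{ve}z_{ve}\qquad\text{and}\qquad r^{-1}|z|^2 .\tag{10}$$
In particular $Y_v^T\rho Y_v\le2r<x$. Hence $1+dG_v$ is invertible for every diagonal matrix $d\ge-\rho$.

Define
$$a=\frac{1+\rho}{\sqrt{2(1+\rho^2)}},\qquad b=\frac{1-\rho}{\sqrt{2(1+\rho^2)}},\qquad T_v=(aG_v-b)(a+bG_v)^{-1}.$$
The inverse exists because $b/a\ge-\rho$. The matrix $T_v$ is symmetric because $a^2+b^2=1$. Moreover,
$$\begin{aligned}(1-T_v)(a+bG_v)&=(a+b)(1-\rho G_v),\\ (1+T_v)(a+bG_v)&=(a-b)(1+\rho^{-1}G_v).\end{aligned}\tag{11}$$
So $1\pm T_v$ remain invertible when $G_v$ is scaled continuously to $0$. At $G_v=0$ we have $T_v=-b/a$, which has norm less than $1$. Therefore $\|T_v\|<1$.

The entries of $a$ and $b$ agree at the two ends of each edge. Consequently
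$$(a+G_\bullet b)(1+T_\bullet T_\circ)(a+bG_\circ)=1+G_\bullet G_\circ .$$
If we label black vertices by $T_v$ and white ones by $-T_v$, then $\det(1+T_\bullet T_\circ)=\det(1-\mathbf T\Pi)$. By locality, cutting the torus open changes the logarithm of this determinant by $o(m^2)$. Proposition 5 now gives
$$\log\det(1+M/x)\ge\sum_v\mathcal F_v-o(m^2),\qquad \mathcal F_v=\operatorname{ld}\big[(1-\Pi T_v)(a+bG_v)\big].\tag{12}$$

*Step 2: the one-vertex problem.* Fix $v$. Put $P_i^\pm=(1\pm\tau_i)/2$ and $P^\pm=(1\pm\Pi)/2$. By (11), the operator in $\mathcal F_v$ equals
$$\big[(a+b)P^++(a-b)P^-\big]\,\big[1+(-\rho P^++\rho^{-1}P^-)G_v\big].$$
We have $a^2-b^2=2\rho/(1+\rho^2)$. By (2), its determinant on edge $i$ is
$$\frac{x^2}{\gamma^2}\Big(1+\frac{\sigma_ix^2}{8\gamma^2}\Big)^{-1}.$$
In the second factor, move $Y_v^T$ to the left inside the determinant. Then use (10) and the identities $x-r=\gamma r$ and $x+1/r=\gamma/r$. The result is
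$$\mathcal F_v=\operatorname{ld}\mathcal Q-\frac12\sum_{i=1}^3\log\Big(1+\frac{\sigma_ix^2}{8\gamma^2}\Big).\tag{13}$$
Here $\mathcal Q$ acts on $U_v\otimes\ell^2$ and has the quadratic form
$$\sum_i\Big(r\,\langle P_i^+z_i,Q_iP_i^+z_i\rangle+r^{-1}\|P_i^-z_i\|^2\Big),\qquad Q_i=1+\frac{1-\Gamma_{vi}}{\gamma}.$$
By (2),
$$\alpha_i:=(Q_i)_{qq}=1+\frac{\sigma_i}{2\gamma},\qquad \det Q_i=1-\eta\sigma_i>0 .$$
Put $\alpha_i'=\det Q_i/\alpha_i\le1$.

Factor $\det\mathcal Q$ into the determinant of the $qq$ block and that of its Schur complement. Since $z_i^TQ_iz_i\ge\alpha_i'p_i^2$, the Schur complement is at least
$$\frac13\sum_i\big(r\alpha_i'P_i^++r^{-1}P_i^-\big).$$
The $qq$ block is the compression of $\bigoplus_iB_i$ to $\{\sum_iq_i=0\}$, where $B_i=r\alpha_iP_i^++r^{-1}P_i^-$. By Jacobi's complementary minor identity, its determinant is
$$\prod_i\det B_i\cdot\det\Big(\frac13\sum_iB_i^{-1}\Big).$$
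Define $\Phi(t_1,t_2,t_3)=\operatorname{ld}\frac13\sum_i(t_iP_i^++P_i^-)$ for $t_i>0$. We have shown that
$$\operatorname{ld}\mathcal Q\ge\frac12\sum_i\log\alpha_i+\Phi\big((r^{-2}\alpha_i^{-1})_i\big)+\Phi\big((r^2\alpha_i')_i\big).\tag{14}$$

*Step 3: separating the three edges.* Rotation about a vertex shows that $\Phi$ is cyclically symmetric. Its mixed second derivatives are nonpositive, because $\operatorname{tr}(RP_i^+RP_j^+)\ge0$ for symmetric $R$. Hence
$$\Phi(t)+\Phi(t')\ge\Phi(t\vee t')+\Phi(t\wedge t').$$
Use this inequality to sort the three cyclic shifts of $t$ coordinatewise. We obtain
$$\Phi(t_1,t_2,t_3)\ge\frac13\sum_i\Phi(t_i,t_i,t_i)=\frac13\sum_i\langle\log(t_iy+1-y)\rangle .$$
Insert this in (14), using the symmetry $y\leftrightarrow1-y$ in the first $\Phi$. Since $(r^2y+1-y)/r=(\gamma-\beta)/x$, we get
$$\operatorname{ld}\mathcal Q\ge2\Big\langle\log\frac{\gamma-\beta}x\Big\rangle+\sum_i\Big(\frac16\log\alpha_i+\frac13\Big\langle\log\big[(1+(\alpha_i-1)X)(1+(\alpha_i'-1)X)\big]\Big\rangle\Big).$$

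The first term equals $\langle\log(1+(1-\beta^2)/x^2)\rangle$. By (5), this is exactly the limiting value of $\log\det(1+M(0)/x)$ per vertex.

Since $\alpha_i'\le1\le\alpha_i$ and $X^2\le X$, the product in square brackets is at least
$$1+(\alpha_i\alpha_i'-1)X=1-\sigma_i\eta X .$$
Now use $\sigma\log(1+t)\le\log(1+\sigma t)\le\sigma t$, valid for $0\le\sigma\le1$ and $t>-1$. By (13), $\mathcal F_v$ exceeds the coplanar value by at least $\frac12\varphi(x)\sum_i\sigma_i$. Summing in (12) completes the proof. ∎

**Lemma 7.** The function $\varphi$ is bounded on $(0,\frac23]$, and
$$\int_0^{2/3}\varphi(x)\,dx+\frac29\,\varphi\Big(\frac23\Big)>0.0248 .$$

*Proof.* Put $t=r^2$ and $t'=(1-\eta)r^2$. Then
$$1-\eta X=\frac{1-(1-t')y}{1-(1-t)y}.$$
So $-\log(1-\eta X)$ is a power series in $\beta$ with nonnegative coefficients. By (7), its average can only increase if $\beta$ is made uniform on $[-1,1]$. This gives
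$$I(x)\le\frac t{1-t}\log\frac1t-\frac{t'}{1-t'}\log\frac1{t'} .\tag{15}$$
At $x=\frac23$ we have $t=0.091673\ldots$ and $t'=0.021801\ldots$. The right side is then $0.24116\ldots-0.08526\ldots$, so $I(\frac23)<0.156$.

For general $x$, replace $\log(1/t')$ in (15) by the smaller number $\log(1/t)$. Since $\eta=(1-r^2)/(1+r^2)^2$, we obtain
$$I(x)\le x\,\frac{r\log(1/r)}{1+3r^2+r^4}\le\frac{3x}{10}.$$
The last step uses $r\log(1/r)\le\frac14+\frac25r\le\frac3{10}(1+3r^2)$. The first of these inequalities follows from the tangent line at $r=\frac14$.

Let $w=x^2/\gamma^2$, which lies in $[0,\frac4{13}]$ for $x\le\frac23$. The function $\frac13\log(1+\frac12\sqrt{1-w})$ is concave, with endpoint values $0.13515\ldots$ and $0.11595\ldots$. So it is at least $0.135-w/16$, and
$$\varphi\ge0.135-\tfrac3{16}w-\tfrac23I .$$
It follows that
$$\int_0^{2/3}\varphi\ge0.09-\frac3{16}\Big(\frac23-\arctan\frac23\Big)-\frac2{45}>0.0308,$$
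$$\varphi\Big(\frac23\Big)\ge0.135-\frac3{52}-0.104>-0.0267 .$$
Finally, $0.0308-\frac29(0.0267)>0.0248$. ∎

## 5. The loss at high frequencies

The part of $\frac\pi2|\omega|$ not covered by Lemma 7 is
$$\Psi=\int_{2/3}^\infty\ell_x\,dx-\frac29\,\ell_{2/3}.$$

**Proposition 8.** Uniformly over admissible angle fields, $\Delta[\Psi]\ge-0.0235\,\Theta-o(1)$ as $L\to\infty$.

Choose signs $\epsilon_e$ with $\epsilon_e\cos\theta_e\ge0$. Call a hexagon *frustrated* if the product of its six signs is $-1$. Let $F$ be the number of frustrated hexagons. The proposition follows from the next three lemmas, because
$$\frac2{135}+\frac{0.0362}{6}\cdot\frac{10}7<0.0235 .$$

**Lemma 9.** $\operatorname{tr}\Psi(iM(\theta))\ge\operatorname{tr}\Psi(iM_\epsilon)-\frac2{135}\Theta$.

*Proof.* By Lemma 4 we may replace $\Psi$ by $R=\Psi-\frac12\omega^2+\frac3{64}\omega^4$. With $u=3\omega/2$, we find $R'(\omega)=J(u)/6$, where
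$$J(u)=\frac{u^3}3-4u+6\arctan u-\frac{2u}{1+u^2},\qquad J'(u)=\frac{u^2(1-u^2)^2}{(1+u^2)^2}.$$
Thus $R$ is convex.

We claim that $J(u)\le u/15$ on $[0,\frac32]$. On $[0,1]$, the function $J'$ increases up to $u^2=\sqrt5-2$ and then decreases. Its maximum there is $(5\sqrt5-11)/2<\frac1{11}$. The claim follows on four intervals.

- On $[0,0.3]$, we have $J\le u^3/3\le u/15$.
- On $[0.3,0.7]$, we have $J\le0.009+(u-0.3)/11\le u/15$.
- On $[0.7,1]$, we have $J'\le J'(0.7)<\frac1{15}$.
- On $[1,\frac32]$, $J$ is convex and $J(\frac32)=0.0986\ldots<\frac1{10}$.

Hence $R'(\omega)=\omega\,h(\omega^2)$ with $0\le h\le\frac1{60}$ on $[0,1]$.

The function $M\mapsto\operatorname{tr}R(iM)$ is convex, so it lies above its tangent at $M_\epsilon$. Its gradient there is block off-diagonal. Let $D^e$ be the matrix $D_c$ with $c_e=\epsilon_e$ and all other weights zero. The tangent inequality is
$$\operatorname{tr}R(iM(\theta))-\operatorname{tr}R(iM_\epsilon)\ge-2\sum_e(1-|\cos\theta_e|)\operatorname{tr}\big[h(1-\beta_\epsilon^2)\,D_\epsilon^TD^e\big].$$
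Let $\phi$ be a real eigenvector of $\beta_\epsilon$, with eigenvalue $\lambda\in[-1,1]$. For $e=vw$, formula (4) gives
$$\langle\phi,D_\epsilon^TD^e\phi\rangle=\tfrac13\big(\phi_v^2+\phi_w^2-2\lambda\epsilon_e\phi_v\phi_w\big)\ge0 .$$
Over an orthonormal eigenbasis these numbers sum to $\frac23-\frac29=\frac49$. So each trace on the right of the tangent inequality is at most $\frac49\cdot\frac1{60}=\frac1{135}$. Since $1-|\cos\theta_e|\le\sigma_e$, the lemma follows. ∎

**Lemma 10.** $\operatorname{tr}\Psi(iM_\epsilon)\ge\operatorname{tr}\Psi(iM(0))-\frac{0.0362}6F-o(1)$.

*Proof.* Expanding the logarithms in (5), the difference of the two traces is
$$\sum_{n\ge1}\frac{d_n}n\Big[\int_{2/3}^\infty\frac{dx}{(1+x^2)^n}-\frac29\Big(\frac9{13}\Big)^n\Big]\ \ge\ -\sum_{n\ge5}\frac{d_n}n\Big(\frac29-\frac1n\Big)\Big(\frac9{13}\Big)^n .$$
Here we used (6). We also used that the integral is at least $(9/13)^n/n$, which holds because $\log(1+x^2)$ has slope at most $1$. Since $d_n\le|V|$, the terms with $n\ge L$ contribute $o(1)$.

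We show that $d_n\le nF/6$ for $n<L$. A closed walk of length $2n$ lifts to a closed walk in the plane. The edges that it traverses an odd number of times bound a finite set of hexagons, say $k$ of them. The walk has sign $-1$ only if one of these hexagons is frustrated. Summing over translations and the two sublattices gives
$$d_n\le4\,m_n\,\bar k\,F,$$
where $\bar k$ is the mean of $k$ over closed walks from a fixed vertex.

Group the steps into $n$ consecutive pairs, and let $j$ be the number of pairs that are not immediate reversals. The set of hexagons has perimeter at most $2j$ and area $\frac{3\sqrt3}2k$. The isoperimetric inequality gives $k\le j^2/8\le jn/8$.

A given pair is a reversal with probability $m_{n-1}/(3m_n)\ge\frac13$. So the mean of $j$ is at most $2n/3$, and $\bar k\le n^2/12$. By (7), $d_n\le nF/6$.

It remains to note that, with $z=9/13$,
$$\sum_{n\ge5}\Big(\frac29-\frac1n\Big)z^n=\frac{z^4}2-\log\frac{13}4+\sum_{n=1}^4\frac{z^n}n=0.03619\ldots<0.0362 .\qquad∎$$

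**Lemma 11.** For an admissible field, $F\le\frac{10}7\Theta$.

*Proof.* Let $\vartheta_e=\arcsin|\sin\theta_e|$. Go around a frustrated hexagon, changing the signs of the normals according to $\epsilon$. This gives a path on $\mathbb S^2$ from a point to its antipode, with steps of length $\vartheta_e$. Hence $\sum\vartheta_e\ge\pi$.

The tangent to $\sin^2$ at $\pi/6$ lies below $\sin^2$ on $[0,5\pi/12]$. The tangent at $\pi/10$ lies below it on $[0,\pi/2]$. In both cases it suffices to check the right endpoint, since $\sin^2$ is convex and then concave.

If all six angles are at most $5\pi/12$, the first tangent gives $\sum\sigma_e\ge\frac32$. Otherwise one angle exceeds $5\pi/12$ and the other five sum to at least $\pi/2$. Then
$$\sum\sigma_e\ge\sin^2\frac{5\pi}{12}+5\sin^2\frac\pi{10}>\frac75 .$$
Each edge lies in two hexagons, so $\frac75F\le2\Theta$. ∎

## 6. Proof of Theorem 1

Write $\Delta=\|M(\theta)\|_1-\|M(0)\|_1$. We prove that
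$$\Delta\ge c\,\Theta_1\quad\text{for all admissible fields and all }L\ge L_0.\tag{16}$$
By (3), this gives the lower bound in Theorem 1.

**A global bound.** Let $x_*=L^{-3/4}$. For $\omega\ne0$,
$$0\le\int_0^{x_*}\ell_x(\omega)\,dx-x_*\,\ell_{x_*/\mathrm e}(\omega)\le\frac{x_*^3}{\omega^2}.$$
The left inequality is Jensen's, since $\ell_x$ is convex in $\log x$. The right one follows by writing $\ell_x=\log|\omega/x|+\frac12\log(1+x^2/\omega^2)$. The middle expression vanishes at $\omega=0$.

On $[-\pi,\pi]^2$ we have $1-\frac19|1+\mathrm e^{ik_1}+\mathrm e^{ik_2}|^2\ge c|k|^2$. So the sum of $\omega^{-2}$ over the nonzero eigenvalues of $iM(0)$ is $O(L^2\log L)$. Therefore
$$\int_0^{x_*}\Delta[\ell_x]\,dx\ge x_*\,\Delta[\ell_{x_*/\mathrm e}]-O(L^{-1/4}\log L).$$

For $x\ge x_*/\mathrm e$, the error in (9) is $o(1)$. Combining Proposition 6, Lemma 7 and Proposition 8, we obtain
$$\frac\pi2\Delta\ge\big(0.0248-0.0235-O(x_*)\big)\Theta-o(1).$$
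Thus there is $c_0>0$ such that, for large $L$ and uniformly in $\theta$,
$$\Delta\ge c_0\Theta-o(1).\tag{17}$$

**A bound from the zero modes.** We next show that, for some constants $c_1,C_1>0$,
$$\Delta\ge c_1\Theta_1-C_1\Theta .\tag{18}$$
This is a quantitative form of the linear cost found in [16, 17].

Let $W_0$ be the partial isometry in the polar decomposition of $M_\epsilon$. It is block off-diagonal, so
$$\operatorname{tr}W_0^TM(\theta)\ge\|M_\epsilon\|_1-4\sum_e(1-|\cos\theta_e|)\ge\|M(0)\|_1-4\Theta .$$
The last step uses (5), (6) and the negativity of the nonconstant Taylor coefficients of $\sqrt{1-t}$.

A vector with $p=0$ lies in $\ker M_\epsilon$ if $\sum_{e\ni v}q_{ve}=0$ for all $v$ and $\sum_{e=vw}\epsilon_eq_{ve}=0$ for all $w$. On an unfrustrated hexagon, these equations have a solution with entries $\pm1/\sqrt6$ on its six black half-edges and zero elsewhere. There is another such solution on its six white half-edges.

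Suppose both hexagons containing $e$ are unfrustrated. Let $\phi_e$ be the black vector of one and $\phi_e'$ the white vector of the other. With a suitable choice of sign,
$$\langle\phi_e,M(\theta)\phi_e'\rangle=\frac{|\sin\theta_e|}{6\sqrt2}.$$
By Lemma 11, this covers all but at most $6F\le9\Theta$ edges.

Among the covered edges, choose a family whose hexagons are disjoint for different edges, and which carries a fixed fraction of their total $|\sin\theta_e|$. Let $W_1=\sum\phi_e\phi_e'^{\,T}$, summed over this family. It is a partial isometry within $\ker M_\epsilon$, so $\|W_0+W_1\|\le1$. Testing $M(\theta)$ against $W_0+W_1$ gives (18).

**Conclusion.** If $\Theta^{1/2}\le c_1/(2C_1)$, then $\Theta\le\Theta^{1/2}\Theta_1$ and (18) give $\Delta\ge c_1\Theta_1/2$. Otherwise, for large $L$, (17) gives $\Delta\ge c_0\Theta/2$. Then (18) gives $c_1\Theta_1\le(1+2C_1/c_0)\Delta$. This proves (16).

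For the upper bound, the triangle inequality gives
$$\Delta\le C\sum_e\big(|\sin\theta_e|+1-\cos\theta_e\big).$$
We are free to choose the signs of the normals. Put them all in one uniformly random hemisphere. Then $\cos\theta_e<0$ with probability at most $\vartheta_e/\pi\le|\sin\theta_e|/2$. Averaging gives $\Delta\le C\Theta_1$. ∎

## 7. Proof of Theorem 2

Put $\tilde H=\frac12\sum_v|\mathbf L_v|^2$. In this section $\langle\cdot\rangle$ denotes a quantum expectation.

**Upper bound.** Take a translation-invariant coplanar state, with normal $n$. Introduce an oscillator $(\hat q_e,\hat p_e)$ at each site, and put
$$\xi_v=\sum_{e\ni v}\big(\hat q_e\,n\times s_e+\hat p_e\,n\big).$$
For $0<\delta<1$, consider
$$\frac12\sum_v|\xi_v|^2+\frac\delta2\sum_e(\hat q_e^2+\hat p_e^2).$$
This is again half a sum of squares of linear operators. Their commutator matrix differs from $A\oplus0$ by $O(\sqrt\delta N)$ in trace norm. As in (1), the ground energy is at most $N(\kappa_L+C\sqrt\delta)$.

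The ground state is Gaussian and translation invariant. So each occupation number has second moment at most $C_\delta$, uniformly in $L$.

At each site apply the channel that projects onto occupation at most $m$, and otherwise resets the site to the vacuum. By the moment bound, the change in each $\langle|\xi_v|^2\rangle$ tends to $0$ as $m\to\infty$, uniformly in $L$.

Identify occupation $k$ with the spin state $\mathbf S_e\cdot s_e=S-k$. For fixed $m$, the Holstein–Primakoff formulas give $S^{-1/2}\mathbf L_v\to\xi_v$ on the truncated space. Letting $S\to\infty$, then $m\to\infty$, then $\delta\to0$, we obtain
$$\min\operatorname{spec}\tilde H\le NS(\kappa_L+o(1))\quad\text{uniformly in }L.\tag{19}$$

**Extension of Theorem 1 to all configurations.** For any $s\in(\mathbb S^2)^E$, put
$$l_v=\sum_{e\ni v}s_e,\qquad (A(s)\psi)_v=\sum_{e=vw}s_e\times(\psi_v+\psi_w).$$
On $\mathcal Z_L$ this is the earlier operator, and always $\|A\|\le6$. Let $\chi_j(s)$ run over the translates of $\det(s_e,s_f,s_g)$. We claim that
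$$\tfrac14\|A(s)\|_1\ge N\kappa_L+c'\sum_j\chi_j^2-C\sum_v|l_v|,\tag{20}$$
where $c'>0$ depends only on the three sites.

Zero is a regular value of the sum map on $(\mathbb S^2)^3$. So the three spins at $v$ lie within $C|l_v|$ of a triple with sum zero. Let $n_v$ be the normal of that triple. Define an admissible field by $\cos\theta_{vw}=n_v\cdot n_w$, giving $\sin\theta_{vw}$ the sign of $s_e\cdot(n_v\times n_w)$, or either sign if this vanishes.

In the frames of §2, the blocks of $A(s)$ and $-\frac3{\sqrt2}M(\theta)$ differ by $O(|l_v|+|l_w|)$. Also, $\chi_j^2\le|\chi_j|$ is bounded by a constant times the sum of the quantities $|\sin\theta|$ and $|l_v|$ along fixed paths joining the three sites. So (20) follows from (16).

**Lower bound.** Let $\operatorname{Op}$ be coherent-state (Berezin–Toeplitz) quantisation. We use the following standard facts [2, 14].

- It is unital and preserves positivity, also for matrix-valued functions.
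- It satisfies $\operatorname{Op}(s_e)=\mathbf S_e/(S+1)$.
- For fixed smooth $f$, rotation covariance makes $[\mathbf S_e,\operatorname{Op}f]$ bounded uniformly in $S$.
- For fixed smooth $f,f'$, we have $\|\operatorname{Op}f\operatorname{Op}f'-\operatorname{Op}(ff')\|=O(1/S)$.

Given $\varepsilon>0$, choose an odd real polynomial $P$ with $|P|\le1$ and $\omega P(\omega)\ge|\omega|-\varepsilon$ on $[-6,6]$. The matrix $W(s)=P(iA(s))$ is Hermitian and antisymmetric, and $W\le1$. It has boundedly many nonzero entries per row. Each entry is a polynomial of bounded degree and coefficients in boundedly many spins. The errors below are therefore uniform in $L$.

List the components of the $\mathbf L_v$ as $\mathbf L_a$. Then $[\mathbf L_a,\mathbf L_b]=(S+1)\operatorname{Op}(iA_{ba})$. Positivity and antisymmetry give
$$2\tilde H\ge\sum_{a,b}\mathbf L_a\operatorname{Op}(W_{ab})\mathbf L_b=\frac12\sum_{a,b}\operatorname{Op}(W_{ab})[\mathbf L_a,\mathbf L_b]+\sum_{a,b}[\mathbf L_a,\operatorname{Op}W_{ab}]\,\mathbf L_b .$$
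The first term on the right equals $\frac S2\operatorname{Op}(\operatorname{tr}(iAW))+O_\varepsilon(N)$. Moreover, $\operatorname{tr}(iAW)\ge\|A\|_1-2N\varepsilon$.

In a ground state, (19) gives $\langle\tilde H\rangle\le CNS$. By Cauchy–Schwarz, the second term has expectation $O_\varepsilon(N\sqrt S)$. For the same reason, $\sum_v\langle\operatorname{Op}|l_v|\rangle=O(N/\sqrt S)$. Using (20), we conclude that
$$\frac{\langle\tilde H\rangle}{NS}\ge\kappa_L+\frac{c'}N\sum_j\langle\hat\chi_j^2\rangle-\varepsilon-C_\varepsilon S^{-1/2}.$$
Together with (19), this proves (a) and (b).

For (c), note that $H=(S+1)^2\operatorname{Op}\big(\sum_{e\sim f}s_e\cdot s_f\big)$, and this symbol is real analytic. For such a symbol, [7, Theorem A] states that ground states have mass $O(S^{-\infty})$ away from the classical minima at which $\mu$ is least. By Theorem 1, these are the coplanar states. ∎

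## 8. Proof of Theorem 3

The notation of this section is independent of §§3–7. Fix $t>0$, and write $[s]$ for the matrix of $s\times\cdot$.

Consider a branch of the tree whose root triangle has spins $s_1,s_2,s_3$ and normal $n$. Its two sub-branches, possibly empty, are attached at $s_1$ and $s_2$. With $A$ restricted to the branch, set
$$Z=\det(t+A),\qquad \Sigma=[s_3]^T\,\big((t+A)^{-1}\big)_{\rm root}\,[s_3].$$
An empty branch has $Z=1$ and $\Sigma=0$. Schur complements give
$$Z=Z_1Z_2\det K,\qquad \Sigma=[s_3]^TK^{-1}[s_3],\qquad K=t+\Sigma_1+\Sigma_2 .$$
So $\Sigma$ is symmetric and nonnegative. Let $\lambda$, $T$ and $D$ be its least eigenvalue, trace and determinant on $s_3^\perp$. We claim that
$$\begin{aligned}
\det K&\ge t^3+t^2(T_1+T_2)+t\big(D_1+D_2+\lambda_1T_2+\lambda_2T_1-\tfrac54\lambda_1\lambda_2\big)+\tfrac34(D_1\lambda_2+D_2\lambda_1),\\
\lambda\det K&\ge t^2+t(\lambda_1+\lambda_2)+\tfrac34\lambda_1\lambda_2,\\
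T\det K&\ge2t^2+t(T_1+T_2)+\tfrac34\big(t\lambda_1+t\lambda_2+D_1+D_2+\lambda_1T_2+\lambda_2T_1-\lambda_1\lambda_2\big),\\
D\det K&\ge t+\tfrac34(\lambda_1+\lambda_2).
\end{aligned}$$

Write $\Sigma_i=\lambda_iP_i+\delta_if_if_i^T$, where $P_i$ projects onto $s_i^\perp$, $f_i\perp s_i$ is a unit vector, and $\delta_i\ge0$. For $j\ne i$ we have $s_j^T\Sigma_is_j\ge\frac34\lambda_i$. The first, third and fourth inequalities then follow from the expansions
$$\begin{aligned}
\det K={}&t^3+t^2(T_1+T_2)+t\Big(D_1+D_2+\tfrac{11}4\lambda_1\lambda_2+\delta_1\delta_2|f_1\times f_2|^2\Big)\\
&+\sum_{i\ne j}\Big(t\lambda_i\delta_j\big(1+(f_j\cdot s_i)^2\big)+D_i\,s_i^T\Sigma_js_i\Big),\\
T\det K={}&2t^2+t\sum_i\big(T_i+s_3^T\Sigma_is_3\big)+\tfrac34(D_1+D_2)+\tfrac94\lambda_1\lambda_2\\
&+\sum_{i\ne j}\lambda_i\delta_j\big(\tfrac32-\tfrac34(f_j\cdot n)^2\big)+\delta_1\delta_2|P_3(f_1\times f_2)|^2,\\
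D\det K={}&s_3^TKs_3,
\end{aligned}$$
where the sums run over $i,j\in\{1,2\}$. For the second inequality, $\lambda\det K$ is at least the product of the two smallest eigenvalues of $K$. Since $K\ge t+\lambda_1P_1+\lambda_2P_2$, this product is at least the stated bound.

If $f_1=f_2=n$, all four inequalities are equalities, and $n$ is a top eigenvector of $\Sigma$. By induction, equality holds throughout for a coplanar state.

Multiply the inequalities by $Z_1Z_2$. Their right sides become bilinear in the vectors $(Z_i,Z_i\lambda_i,Z_iT_i,Z_iD_i)$. They are nondecreasing in each coordinate on the convex cone of nonnegative vectors with $Z_iT_i\ge2Z_i\lambda_i$. By induction, each of $Z$, $Z\lambda$, $ZT$ and $ZD$ is at least its coplanar value. Rooting the tree at a leaf, we conclude that coplanar states minimise $\det(t+A)$ for every $t>0$. Integrating $\log\det(1+A/t)$ over $t$ shows that they minimise $\mathcal E$.

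For the equality case, expand $\log\det(1+A/t)$ in closed walks at large $t$. Walks supported on a star have weights independent of the configuration. So the first dependence occurs at order $t^{-6}$, and comes from paths with three edges $e,f,g$. Each such path contributes a positive multiple of
$$\big\|[s_e][s_f][s_g]\big\|_{\rm HS}^2=\tfrac12+\tfrac9{16}\sin^2\theta_f .$$
Hence a minimiser has $\sin\theta_f=0$ whenever neither end of $f$ is a leaf. Conversely, under this condition all shared spins lie in one plane, so $A$ is the matrix of a coplanar state. ∎
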